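\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{\it Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\lct}{\mathrm{lct}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hvol}{\widehat{\mathrm{vol}}}
\newcommand{\hchi}{\widehat{\chi}}
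\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Nm}{\mathrm{Nm}}

\numberwithin{equation}{section}

\begin{document}

\title{Product formula for local volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the volume density of klt singularities is multiplicative under products, in every characteristic. The same argument shows that products of K-semistable Fano varieties are K-semistable in positive characteristic, and that the weighted volume of complex Fano fibrations is multiplicative.
\end{abstract}

\maketitle

\section{Introduction}

The local volume of a klt singularity was introduced by Li \cite{Li18}. For an $n$-dimensional singularity $x\in(X,\Delta)$ it is the number
\[
\hvol(x,X,\Delta)=\inf_v A_{X,\Delta}(v)^n\cdot\vol(v),
\]
where $v$ runs over the valuations centered at $x$. Dividing by its value $n^n$ at a smooth point gives the \emph{volume density} $\Theta(x,X,\Delta)$. Over $\bC$, the infimum is attained by a valuation that is unique up to scaling and degenerates the singularity to a K-semistable log Fano cone \cite{Blu18,LX18,Xu20,XZ21,XZ25}.

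On a Ricci-flat K\"ahler cone, $\Theta$ is the ratio between the volume of a ball around the vertex and that of a Euclidean ball of the same radius. This ratio is multiplicative under products, so one expects the same for all klt singularities. One inequality follows by testing with product valuations. For the other, one has to control valuations that mix the two factors.

Our first result confirms this expectation over an algebraically closed field of any characteristic.

\begin{thm}[=Theorem \ref{thm:local}]\label{main:local}
Let $x_i\in(X_i,\Delta_i)$ $(i=1,2)$ be klt singularities. Then their product is klt and
\[
\Theta\big((x_1,x_2),X_1\times X_2,\Delta_1\boxtimes\Delta_2\big)=\Theta(x_1,X_1,\Delta_1)\cdot\Theta(x_2,X_2,\Delta_2).
\]
\end{thm}

Over $\bC$, the closest earlier results concern a smooth factor: see the adjunction inequality of \cite{LZ21} and the study of non-closed points in \cite{Kim26}. We have not found the general formula in the literature, although in characteristic zero it could probably also be approached through the stable degeneration theorem. Our proof does not use minimizers. Over $\bC$ the formula implies that stable degenerations commute with products, and it gives a sharp lower bound for the volume of the total space of a family over a singular base (Corollaries \ref{cor:minimizer} and \ref{cor:family}).

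The global counterpart of Theorem \ref{main:local} is Zhuang's product theorem for the $\delta$-invariant of complex varieties \cite{Zhu20}. Its proof relies on resolution of singularities and on inversion of adjunction. The lack of such birational tools is a basic obstacle to a theory of K-stability in positive characteristic (see \cite[Section 2]{XZ26}). For products, we can do without them.

\begin{thm}[=Theorem \ref{thm:delta}]\label{main:delta}
Let $(X_i,\Delta_i)$ $(i=1,2)$ be projective klt pairs in any characteristic and let $L_i$ be a big $\bQ$-Cartier $\bQ$-divisor on $X_i$. Then
\[
\delta(X_1\times X_2,\Delta_1\boxtimes\Delta_2;L_1\boxtimes L_2)=\min_{i=1,2}\delta(X_i,\Delta_i;L_i).
\]
In particular, a product of two log Fano pairs is K-semistable $($resp.\ uniformly K-stable$)$ exactly when both factors are.
\end{thm}

In characteristic $p$ we use the log discrepancy of a real valuation defined by the Cartier operator (cf.\ \cite{Can20}), and the klt condition, $\Theta$ and $\delta$ are defined using all real valuations. The pairs are not assumed to be $F$-regular or $F$-pure. If the factors have log resolutions, for instance if they have dimension at most three, both theorems also hold for the invariants defined by divisors alone. No resolution of the product is needed (Remark \ref{rem:divisorial}). We do not compare the two sets of definitions beyond this case, and we do not treat K-polystability.

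Both theorems come from one statement: a valuation on a product can always be replaced by a product valuation whose log discrepancy is no larger and whose vanishing orders are no smaller.

\begin{thm}[see Theorem \ref{thm:split}]\label{main:split}
Let $(X,\Delta)$ be the product of two klt pairs $(X_i,\Delta_i)$, let $L_i$ be a line bundle on $X_i$, and let $w$ be a valuation on $X$ with finite log discrepancy. Then there are valuations $v_i$ on $X_i$ such that
\[
A_{X_1,\Delta_1}(v_1)+A_{X_2,\Delta_2}(v_2)\le A_{X,\Delta}(w)
\]
and $\dim\cF_w^\lambda(V_1\otimes V_2)\le\dim\cF^\lambda_{v_1\oplus v_2}(V_1\otimes V_2)$ for all $\lambda\in\bR$, all $m\in\bN$ and all finite dimensional subspaces $V_i\subseteq H^0(X_i,mL_i)$.
\end{thm}

This controls the whole distribution of vanishing orders and not only its mean. It therefore also shows that the weighted volume of Fano fibrations, introduced by Sun and Zhang \cite{SZ24}, is multiplicative (Theorem \ref{thm:weighted}).

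We now outline the proof and the contents of the paper. Section \ref{sec:prelim} collects the definitions. Theorem \ref{main:split} is proved in Section \ref{sec:split}. The valuation $v_2$ is the restriction of $w$ to $X_2$. Taking leading coefficients along a refinement of $v_2$ turns $w$ into a filtration $\chi$ on $X_1$; this is a variant of the auxiliary basis type filtrations of \cite{Zhu20}. The main task is to dominate $\chi$ by a valuation of small log discrepancy. In characteristic zero this follows from inversion of adjunction, used as in \cite{Zhu20}, and the existence of valuations computing log canonical thresholds. In characteristic $p$ we show that $\chi$ is compatible with the Cartier operator, and that this compatibility survives the classical procedure \cite{Ber71}, \cite[Section 1.3]{BGR84} that produces valuations from a filtration. The product formulas are deduced in Section \ref{sec:formulas}.

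\section{Preliminary}\label{sec:prelim}

\subsection{Notation and conventions}

We work over an algebraically closed field $k$, and unadorned tensor products are over $k$. A \emph{pair} $(X,\Delta)$ consists of a normal variety and an effective $\bQ$-divisor such that $K_X+\Delta$ is $\bQ$-Cartier. A \emph{singularity} is a pair of positive dimension together with a closed point. For divisors $D_i$ on $X_i$, we write $D_1\boxtimes D_2$ for the sum of their pullbacks to $X_1\times X_2$. In characteristic $p>0$, the letter $q$ stands for $p^e$.

\subsection{Valuations}

We denote by $\Val_X$ the set of real valuations of $k(X)$ that are trivial on $k$ and have a center on $X$. It includes the trivial valuation. The value of $v\in\Val_X$ on a section of a line bundle is computed in a trivialization at the center of $v$. For a space $V$ of sections or of rational functions, we set $\cF_v^\lambda V=\{s\in V\mid v(s)\ge\lambda\}$. If $V$ is finite dimensional, it has a basis \emph{adapted} to $v$, that is, a basis such that each $\cF_v^\lambda V$ is spanned by a subset of it.

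Let $v_i\in\Val_{X_i}$ and $K_i=k(X_i)$. The filtration
\[
\cF^\lambda(K_1\otimes K_2)=\sum_\mu\cF_{v_1}^{\lambda-\mu}K_1\otimes\cF_{v_2}^\mu K_2
\]
has graded ring $\Gr_{v_1}K_1\otimes\Gr_{v_2}K_2$, which is a domain because $k$ is algebraically closed. It therefore defines a valuation $v_1\oplus v_2\in\Val_{X_1\times X_2}$. The tensor product of adapted bases of $V_1$ and $V_2$ is adapted to $v_1\oplus v_2$. Thus, if $(s_j)$ is a basis of $V_2$ adapted to $v_2$, then
\begin{equation}\label{eq:tensor}
\dim\cF^\lambda_{v_1\oplus v_2}(V_1\otimes V_2)=\sum_j\dim\cF_{v_1}^{\lambda-v_2(s_j)}V_1.
\end{equation}

\subsection{Log discrepancies}\label{sec:logdisc}

Let $(X,\Delta)$ be a pair of dimension $n$. We write $A(v)$ for $A_{X,\Delta}(v)$ when the pair is clear.

In characteristic zero we use the log discrepancy function of \cite{JM12,BdFFU15}. It is lower semicontinuous on $\Val_X$, and for a klt pair
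\begin{equation}\label{eq:A char 0}
A(v)=\sup_{(Y,G)}\sum_jA(G_j)\,v(G_j).
\end{equation}
Here $Y\to X$ runs over log resolutions, and $G=\sum G_j$ is a simple normal crossing divisor containing the exceptional divisors and the strict transform of $\Delta$. The sum is the log discrepancy of the quasi-monomial retraction $r_{Y,G}(v)$, and it does not decrease on passing to a higher model.

Suppose now that $\mathrm{char}\,k=p>0$. Let $K=k(X)$ and $\omega_K=\Omega^n_{K/k}$. The \emph{Cartier operator} $C\colon\omega_K\to\omega_K$ is additive, satisfies $C(h^p\eta)=hC(\eta)$, and preserves the sections of the canonical sheaf on each open subset of $X$ (see \cite[Section 1.3]{BK05}). If $t_1,\dots,t_n$ is a separating transcendence basis and $\frac{dt}{t}=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_n}{t_n}$, then
\begin{equation}\label{eq:cartier}
C\Big(t^\alpha\frac{dt}{t}\Big)=
\begin{cases}
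t^{\alpha/p}\,\frac{dt}{t}&\text{if }\alpha\in p\bZ^n,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Let $U\subseteq X$ be an affine open set on which $r(K_X+\Delta)\sim0$, and choose $\sigma\in\omega_K^{\otimes r}$ whose divisor on $U$ is $-r\Delta$. For $\eta\in\omega_K$ and $v\in\Val_U$, put
\[
N(\eta)=\eta^{\otimes r}/\sigma\in K,\qquad v(\eta)=\tfrac1r\,v(N(\eta)).
\]
The number $v(\eta)$ does not depend on the choices, and $v(h\eta)=v(h)+v(\eta)$.

\begin{defn}[cf.\ \cite{Can20}]\label{defn:A}
In characteristic $p$, the log discrepancy of $v\in\Val_X$ is
\[
A_{X,\Delta}(v)=\sup_{C\eta\ne0}\frac{v(\eta)-p\cdot v(C\eta)}{p-1}\in\bR\cup\{+\infty\}.
\]
\end{defn}

Equivalently, $A(v)$ is the least $a$ such that $a+v(C\eta)\ge\frac1p(a+v(\eta))$ for all $\eta$. This extends the usual notion. Indeed, if $E$ is a divisor over $X$ with usual log discrepancy $a$ and $v=\ord_E$, then $a+v(\eta)$ is the order of $\eta$ along $E$ as a logarithmic form. The inequality then follows from \eqref{eq:cartier} in local coordinates along $E$, with equality for $\eta=\frac{dt}t$.

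\begin{lem}\label{lem:iterate}
For every $e\ge1$ we have
\[
\sup_{C^e\eta\ne0}\big(v(\eta)-q\cdot v(C^e\eta)\big)=(q-1)A(v).
\]
\end{lem}

\begin{proof}
Write $d(\eta)=v(\eta)-p\,v(C\eta)$. Then $v(\eta)-q\,v(C^e\eta)=\sum_{i=0}^{e-1}p^id(C^i\eta)$, which is at most $(q-1)A(v)$. Conversely, fix $\eta'$ with $C\eta'\ne0$. Any nonzero form $\xi$ equals $C\eta$ for $\eta=(\xi/C\eta')^p\eta'$, and $d(\eta)=d(\eta')$. Repeating this $e$ times gives a form for which the sum equals $\frac{q-1}{p-1}d(\eta')$.
\end{proof}

In any characteristic, we say that $(X,\Delta)$ is \emph{klt} if $A(v)>0$ for every nontrivial $v\in\Val_X$. It is \emph{log Fano} if moreover $X$ is projective and $-(K_X+\Delta)$ is ample.

\begin{lem}\label{lem:sum}
Let $(X_i,\Delta_i)$ $(i=1,2)$ be klt pairs, let $(X,\Delta)$ be their product, and let $v_i\in\Val_{X_i}$. Then $A(v_1\oplus v_2)\le A(v_1)+A(v_2)$.
\end{lem}

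\begin{proof}
Put $v=v_1\oplus v_2$ and $a=A(v_1)+A(v_2)$. We may assume that $a$ is finite.

In characteristic zero, equality holds when the $v_i$ are quasi-monomial, as one sees on a product of log resolutions. In general, $v_i$ agrees with all its sufficiently high retractions on any given finite dimensional space of functions regular at its center. Hence $v$ is the pointwise limit of the sums of the retractions, and we conclude by lower semicontinuity.

In characteristic $p$, we must show that $a+v(C\xi)\ge\frac1p(a+v(\xi))$ for every rational top form $\xi$ on $X$. After multiplying by a $p$-th power, we may assume that $\xi\in\omega_{K_1}\otimes\omega_{K_2}$. Write $\xi=\sum\eta_j\wedge\zeta_j$ with $v(\xi)=\min_j(v_1(\eta_j)+v_2(\zeta_j))$. By \eqref{eq:cartier} we have $C\xi=\sum C\eta_j\wedge C\zeta_j$, so the inequality follows from the corresponding ones for $v_1$ and $v_2$.
\end{proof}

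\subsection{Local volume and $\delta$-invariant}

Let $x\in(X,\Delta)$ be a klt singularity of dimension $n$. For a valuation $v$ centered at $x$, let $\fa_\lambda(v)=\cF_v^\lambda\cO_{X,x}$. Its volume is
\[
\vol(v)=\lim_{\lambda\to\infty}\frac{\dim\cO_{X,x}/\fa_\lambda(v)}{\lambda^n/n!}=\lim_{\lambda\to\infty}\frac{\mathrm{e}(\fa_\lambda(v))}{\lambda^n},
\]
where $\mathrm{e}$ is the Hilbert--Samuel multiplicity. The two limits exist and agree in every characteristic \cite{LM09,Cut13}.

\begin{defn}[\cite{Li18}]
The volume density of the singularity is
\[
\Theta(x,X,\Delta)=\inf_v\Big(\frac{A(v)}n\Big)^n\vol(v),
\]
where $v$ runs over the valuations centered at $x$ with $A(v)<\infty$.
\end{defn}

Next let $(X,\Delta)$ be a projective klt pair and $L$ a big $\bQ$-Cartier $\bQ$-divisor. Let $m>0$ be such that $mL$ is Cartier and $N_m=h^0(X,mL)>0$. For $v\in\Val_X$ set
\[
S_m(v)=\frac1{mN_m}\int_0^\infty\dim\cF_v^\lambda H^0(X,mL)\,d\lambda.
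\]
This is the maximum of $v(D)$ over the basis type divisors $D=\frac1{mN_m}\sum\{s_j=0\}$, where $(s_j)$ is a basis of $H^0(X,mL)$.

\begin{defn}[cf.\ \cite{FO18,BJ20}]
Let $\delta_m(X,\Delta;L)$ be the supremum of all $c\ge0$ such that $A(v)\ge c\cdot S_m(v)$ for every $v\in\Val_X$. We set
\[
\delta(X,\Delta;L)=\liminf_m\delta_m(X,\Delta;L),
\]
where the integers $m$ are directed by divisibility. A log Fano pair is \emph{K-semistable} if $\delta(X,\Delta;-K_X-\Delta)\ge1$, and \emph{uniformly K-stable} if this inequality is strict.
\end{defn}

Over $\bC$ the numbers $\delta_m$ converge, and these are the usual notions \cite{BJ20}.

\begin{lem}\label{lem:compare}
Assume that $(X,\Delta)$ together with any nonzero ideal sheaf has a log resolution. Then the klt condition and the invariants $\Theta$ and $\delta_m$ are unchanged if only divisorial valuations are used in their definitions.
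\end{lem}

\begin{proof}
Assume that all divisors over $X$ have positive log discrepancy, and define log canonical thresholds using divisors. We claim that $A(v)\ge\lct(\fa)\cdot v(\fa)$ for every $v\in\Val_X$ and every nonzero proper ideal $\fa$. In characteristic zero this follows from \eqref{eq:A char 0}. In characteristic $p$, take a log resolution, a closed point in the closure of the center of $v$ on it, and local coordinates $t_j$ adapted to the normal crossing divisor. Testing Definition \ref{defn:A} with $\eta=\frac{dt}t=C\eta$ gives
\[
A(v)\ge-v(\eta)=\sum_jA(t_j=0)\cdot v(t_j)\ge\lct(\fa)\cdot v(\fa).
\]
The claim gives the assertions about the klt condition and $\delta_m$.

For $\Theta$ we argue as in \cite{Liu18}. If $v$ is centered at $x$ and $E$ computes $\lct(\fa_\lambda(v))$, then
\[
A(E)^n\vol(\ord_E)\le\lct(\fa_\lambda(v))^n\,\mathrm{e}(\fa_\lambda(v))\le A(v)^n\,\mathrm{e}(\fa_\lambda(v))/\lambda^n.
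\]
Now let $\lambda\to\infty$.
\end{proof}

The hypothesis of the lemma holds in characteristic zero and in dimension at most three \cite{CP08}.

\subsection{Fano fibration germs}\label{sec:fibration}

In this subsection $k=\bC$. A \emph{log Fano fibration germ} $\pi\colon(X,\Delta)\to Z\ni o$ consists of an affine variety $Z$ with a closed point $o$, a klt pair $(X,\Delta)$, and a projective morphism $\pi$ with $\pi_*\cO_X=\cO_Z$ such that $L=-(K_X+\Delta)$ is $\pi$-ample. Let $n=\dim X$ and $R_m=H^0(X,mL)$, for $mL$ Cartier. If $v\in\Val_X$ has finite log discrepancy and center in $\pi^{-1}(o)$, then $\cF_v^\lambda R_m$ has finite codimension in $R_m$. We put
\[
P_m(v)=\frac1{m^n}\int_0^\infty\dim\big(R_m/\cF_v^{mt}R_m\big)\,e^{-t}\,dt=\frac1{m^n}\sum_\lambda e^{-\lambda/m}\dim\Gr_v^\lambda R_m.
\]
These numbers converge to the integral of $e^{-t}$ against the Duistermaat--Heckman measure of $v$, and the \emph{weighted volume} of the germ is
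\[
\mathbb{W}(\pi)=\inf_v\ e^{A(v)}\lim_{m\to\infty}P_m(v);
\]
see \cite{SZ24,HMQWZ26}. (Normalizations in the literature differ by dimensional constants.) When $\pi$ is the identity, optimizing over rescalings of $v$ gives $\mathbb W(\pi)=e^n\,\Theta(o,X,\Delta)$.

\section{Splitting of valuations}\label{sec:split}

\begin{thm}\label{thm:split}
Let $(X_i,\Delta_i)$ be klt pairs and let $L_i$ be a line bundle on $X_i$ $(i=1,2)$. Let $(X,\Delta)=(X_1\times X_2,\Delta_1\boxtimes\Delta_2)$, let $w\in\Val_X$ satisfy $A(w)<\infty$, and let $v_2$ be the restriction of $w$ to $k(X_2)$. Then there is $v_1\in\Val_{X_1}$ with the following properties.
\begin{enumerate}
\item $A(v_1)+A(v_2)\le A(w)$.
\item The center of $v_1$ lies in the closure of the center of $w|_{k(X_1)}$.
\item For all $\lambda\in\bR$, all $m\in\bN$ and all finite dimensional $V_i\subseteq H^0(X_i,mL_i)$,
\[
\dim\cF_w^\lambda(V_1\otimes V_2)\le\dim\cF^\lambda_{v_1\oplus v_2}(V_1\otimes V_2).
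\]
\end{enumerate}
\end{thm}

Throughout this section we keep the notation of the theorem and write $K_i=k(X_i)$ and $K=k(X)$.

\subsection{Specializing to the first factor}

Choose a closed point $(x_1,x_2)$ in the closure of the center of $w$. By Chevalley's theorem, the residue field of $w$ has a valuation ring that dominates the image of $\cO_{X,(x_1,x_2)}$ and has residue field $k$. Its preimage in the valuation ring of $w$ is a valuation ring $\widetilde\cO$ of $K$. Set
\[
\cO=\widetilde\cO\cap K_2.
\]
This is the ring of a valuation $\nu$ of $K_2$, usually of higher rank, which refines $v_2$, is centered at $x_2$, and has residue field $k$.

Let $U=\Spec R$ be an affine neighbourhood of $x_1$ on which $L_1$ and some multiple $r(K_{X_1}+\Delta_1)$ are trivial. Then $R\otimes\cO\subseteq\widetilde\cO$, so $w\ge0$ on $R\otimes\cO$. The residue map $\cO\to k$ induces a surjection $R\otimes\cO\to R$, which we write as $f\mapsto\bar f$. If $\bar f(x_1)\neq 0$, then $f$ is a unit of $\widetilde\cO$. Hence
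\begin{equation}\label{eq:unit}
\bar f(x_1)\ne0\quad\Longrightarrow\quad w(f)=0.
\end{equation}
For $g\in R$ define
\[
\chi(g)=\sup\{w(f)\mid f\in R\otimes\cO,\ \bar f=g\}\in[0,\infty].
\]
Then $\chi(1)=0$, $\chi(g)\ge w(g)$, and
\[
\chi(g+g')\ge\min\{\chi(g),\chi(g')\},\qquad\chi(gg')\ge\chi(g)+\chi(g').
\]

\begin{prop}\label{prop:dominate}
We have $A(v_2)<\infty$. Moreover, there is $v_1\in\Val_U$ such that $v_1\ge\chi$ on $R$ and $A(v_1)\le a:=A(w)-A(v_2)$.
\end{prop}

We prove this in the next two subsections.

\begin{proof}[Proof of Theorem \ref{thm:split}]
Take $v_1$ as in Proposition \ref{prop:dominate}. Then (1) holds, and (2) follows from $v_1\ge\chi\ge w$ on $R$.

For (3), trivialize $L_1$ on $U$ and $L_2$ near $x_2$, so that $V_1\subseteq R$ and $V_2\subseteq\cO$. As $\cO$ has residue field $k$, the space $V_2$ has a basis $s_1,\dots,s_l$ with $\nu(s_1)<\dots<\nu(s_l)$. This basis is adapted to $v_2$. Suppose that
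\[
f=g_j\otimes s_j+\dots+g_l\otimes s_l\in\cF_w^\lambda(V_1\otimes V_2).
\]
Then $f/s_j$ lies in $R\otimes\cO$ and reduces to $g_j$, so
\[
v_1(g_j)\ge\chi(g_j)\ge w(f/s_j)\ge\lambda-v_2(s_j).
\]
Filter $\cF_w^\lambda(V_1\otimes V_2)$ by its intersections with the spaces $V_1\otimes\langle s_j,\dots,s_l\rangle$. We have just shown that the $j$-th graded piece embeds in $\cF_{v_1}^{\lambda-v_2(s_j)}V_1$. Summing over $j$ and using \eqref{eq:tensor} proves (3).
\end{proof}

\subsection{Characteristic zero}

\begin{proof}[Proof of Proposition \ref{prop:dominate} in characteristic zero]
For $\lambda>0$ let
\[
\fb_\lambda=\{\bar f\mid f\in R\otimes\cO,\ w(f)\ge\lambda\}.
\]
These ideals of $R$ satisfy $\fb_\lambda\fb_\mu\subseteq\fb_{\lambda+\mu}$, and they vanish at $x_1$ by \eqref{eq:unit}.

Let $(Y,G)$ be a model of $(X_2,\Delta_2)$ as in \eqref{eq:A char 0}. Comparing canonical divisors gives
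\begin{equation}\label{eq:compare}
A(w)=A_{X_1\times Y,\,\Delta_1\boxtimes G}(w)+\sum_jA(G_j)\,v_2(G_j).
\end{equation}
The pair $(X_1\times Y,\Delta_1\boxtimes G)$ is lc. Taking the supremum over $(Y,G)$, we get $A(v_2)\le A(w)$, that is, $0\le a<\infty$. If all the $\fb_\lambda$ are zero, the trivial valuation has the required properties.

Otherwise, fix $\lambda$ with $\fb_\lambda\ne0$ and let $c=\lct_{x_1}(X_1,\Delta_1;\fb_\lambda)$. Choose finitely many $f_i\in R\otimes\cO$ with $w(f_i)\ge\lambda$ whose reductions generate $\fb_\lambda$. On any sufficiently high model $Y$, the finitely many elements of $\cO$ that occur in the $f_i$ are regular at the center $y\in Y$ of $\nu$, which is a closed point. The $f_i$ then generate an ideal $\fa$ near $(x_1,y)$ whose restriction to $X_1\times\{y\}$ is $\fb_\lambda$.

Extend the local equations of $G$ to a coordinate system at $y$. Applying inversion of adjunction for log canonicity \cite{Kaw07} to the coordinate hyperplanes one at a time, we find that $(X_1\times Y,(\Delta_1\boxtimes G)+\fa^c)$ is lc at $(x_1,y)$. This point is the center of $\widetilde\cO$, so it lies in the closure of the center of $w$. The first term on the right of \eqref{eq:compare} is therefore at least $c\lambda$. Taking the supremum over $(Y,G)$ gives $c\lambda\le a$.

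It follows that the graded sequence $(\fb_j)_{j\in\bN}$ has log canonical threshold at most $a$ on $U$. On a klt pair, such a threshold is computed by a valuation (\cite[Theorem A]{JM12}, \cite[Theorem 1.1]{Xu20}). After rescaling it, we obtain $v_1\in\Val_U$ with $A(v_1)\le a$ and $v_1(\fb_j)\ge j$ for all $j$. Taking powers shows that $v_1(\fb_\lambda)\ge\lambda$ for all real $\lambda>0$, which means $v_1\ge\chi$.
\end{proof}

\subsection{Positive characteristic}

Assume that $\mathrm{char}\,k=p>0$, and let $n=\dim X_1$. Choose a Noether normalization $k[t]=k[t_1,\dots,t_n]\subseteq R$ such that $K_1/k(t)$ is separable. Put $\eta_0=dt_1\wedge\dots\wedge dt_n$, and for $g\in K_1$ define $\varphi_e(g)$ and $\Phi_e(g)$ by
\[
C^e(g\eta_0)=\varphi_e(g)\,\eta_0,\qquad\Phi_e(g)=N\big(C^e(g\eta_0)\big)=\varphi_e(g)^rN(\eta_0).
\]
We have $\Phi_e(R)\subseteq R$, since $\Delta_1$ is effective, and $\Phi_e(h^qg)=h^r\Phi_e(g)$.

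Testing the definition of $A(w)$ with the forms $\frac{dt}t\wedge\zeta$, where $\zeta\in\omega_{K_2}$, gives $A(v_2)\le A(w)+w(\frac{dt}t)<\infty$. Here and below, $w$ is evaluated on $\omega_{K_1}$ through its restriction to $K_1$. So $a$ is a real number. We set $b=a+w(\eta_0)$.

The first step is to bound the Cartier operator in the direction of $X_1$ alone. Consider the additive map
\[
T_e\colon K_1\otimes K_2\to K_1\otimes K_2^{1/q},\qquad g\otimes c\mapsto\varphi_e(g)\otimes c^{1/q}.
\]
Its target is a subring of $K^{1/q}$, to which $w$ extends uniquely.

\begin{lem}\label{lem:relative}
For every $f\in K_1\otimes K_2$ we have $b+w(T_ef)\ge\frac1q\big(b+w(f)\big)$.
\end{lem}

\begin{proof}
Fix $0\ne\zeta\in\omega_{K_2}$. Write $C^e(c\,\zeta)=\psi(c)\zeta$ and $b_2=A(v_2)+v_2(\zeta)$. For a nonzero $K_2$-linear map $\ell\colon K_2^{1/q}\to K_2$, put
\[
|\ell|=\inf_{y\ne0}\big(v_2(\ell(y))-v_2(y)\big).
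\]
The dual of $K_2^{1/q}$ is one dimensional over $K_2^{1/q}$, so $\ell(c^{1/q})=\psi(hc)$ for some $h\in K_2^\times$. Lemma \ref{lem:iterate} for $v_2$ gives the equality
\[
|\ell|=\tfrac1q\,v_2(h)-\big(1-\tfrac1q\big)b_2.
\]
In particular $|\ell|>-\infty$. On the other hand,
\[
C^e(hf\cdot\eta_0\wedge\zeta)=(\mathrm{id}\otimes\ell)(T_ef)\cdot\eta_0\wedge\zeta,
\]
and $A(w)+w(\eta_0\wedge\zeta)=b+b_2$. Lemma \ref{lem:iterate} for $w$ now gives
\begin{equation}\label{eq:functional}
\begin{aligned}
w\big((\mathrm{id}\otimes\ell)(T_ef)\big)&\ge\tfrac1q\big(w(f)+v_2(h)\big)-\big(1-\tfrac1q\big)(b+b_2)\\
&=\tfrac1q\,w(f)-\big(1-\tfrac1q\big)b+|\ell|.
\end{aligned}
\end{equation}

For every $\epsilon>0$ there is a basis $(y_i)$ of $K_2^{1/q}$ over $K_2$ whose dual basis $(\ell_i)$ satisfies $v_2(y_i)+|\ell_i|\ge-\epsilon$. To see this, take any $\ell_1\neq 0$ and choose $y_1$ with $\ell_1(y_1)=1$ and $v_2(y_1)+|\ell_1|\ge-\epsilon/2$. The projection $y\mapsto y-\ell_1(y)y_1$ onto $\ker\ell_1$ lowers $v_2$ by at most $\epsilon/2$. All functionals on $\ker\ell_1$ are again bounded, so we can continue by induction on the dimension, with $\epsilon/2$ in place of $\epsilon$.

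Finally, apply \eqref{eq:functional} to each term of $T_ef=\sum_i(\mathrm{id}\otimes\ell_i)(T_ef)\cdot y_i$ and let $\epsilon\to0$.
\end{proof}

Next we pass to the homogenization
\[
\hchi(g)=\lim_{j\to\infty}\chi(g^j)/j=\sup_j\chi(g^j)/j.
\]

\begin{defn}
A function $\mu\colon R\to[0,\infty]$ is \emph{admissible} if $\mu(1)=0$, $\mu(0)=\infty$, and for all $g,g'\in R$ and $j,e\ge1$ we have
\begin{gather}
\mu(g+g')\ge\min\{\mu(g),\mu(g')\},\quad\mu(gg')\ge\mu(g)+\mu(g'),\quad\mu(g^j)=j\mu(g),\label{eq:seminorm}\\
a+\tfrac1r\,\mu(\Phi_e(g))\ge\tfrac1q\,\mu(g).\label{eq:compatible}
\end{gather}
\end{defn}

\begin{lem}\label{lem:admissible}
The function $\hchi$ is admissible, and $\hchi(g)<\infty$ for all $g\ne0$.
\end{lem}

\begin{proof}
The conditions \eqref{eq:seminorm} are the standard properties of a spectral seminorm \cite[Section 1.3.2]{BGR84}.

To prove \eqref{eq:compatible}, let $f\in R\otimes\cO$ reduce to $g$. Since $C^e$ preserves regular forms on $U$ and $\Delta_1$ is effective, the element $(T_ef)^rN(\eta_0)$ belongs to $R\otimes\cO^{1/q}$. Its $q$-th power belongs to $R\otimes\cO$ and reduces to $\Phi_e(g)^q$. Hence $\frac1r\hchi(\Phi_e(g))\ge w(T_ef)+w(\eta_0)$. Applying Lemma \ref{lem:relative} and taking the supremum over $f$, we obtain
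\begin{equation}\label{eq:inhomogeneous}
a+\tfrac1r\,\hchi(\Phi_e(g))\ge\tfrac1q\big(b+\chi(g)\big).
\end{equation}
Let $q'=p^{e'}$. By \eqref{eq:cartier} we have $\Phi_e(g)=\Phi_{e+e'}\big(g^{q'}(t_1\cdots t_n)^{q'-1}\big)$. So \eqref{eq:inhomogeneous} at level $e+e'$ gives
\[
a+\tfrac1r\,\hchi(\Phi_e(g))\ge\frac{b+\chi(g^{q'})}{qq'}.
\]
Letting $e'\to\infty$ proves \eqref{eq:compatible}.

For the finiteness, we first claim that
\begin{equation}\label{eq:izumi}
w(f)\le(q-1)b\qquad\text{if }f\in k[t]\otimes\cO,\ \bar f\ne0,\ \deg\bar f<q.
\end{equation}
Let $t^\gamma$ be a monomial that occurs in $\bar f$, and set $\alpha_i=q-1-\gamma_i$. By \eqref{eq:cartier}, $\varphi_e$ preserves $k[t]$ and $\varphi_e(t^\alpha\bar f)$ is a nonzero constant. Thus $T_e(t^\alpha f)^q$ lies in $k[t]\otimes\cO$ and reduces to a nonzero constant. By \eqref{eq:unit} we get $w(T_e(t^\alpha f))=0$, and Lemma \ref{lem:relative} gives $w(f)\le w(t^\alpha f)\le(q-1)b$.

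Now let $0\ne g\in R$, and let $f=\sum g_i\otimes c_i\in R\otimes\cO$ reduce to $g^j$. Write $\Nm$ for the norm of the extension $K_1/k(t)$, and introduce indeterminates $z_i$. The characteristic polynomial of $\sum g_iz_i$ has coefficients in $k[t][z]$. So $\Nm(\sum g_iz_i)$ lies in $k[t][z]$ and is divisible by $\sum g_iz_i$ in $R[z]$. Substituting $z_i=c_i$ gives $f'\in k[t]\otimes\cO$ with $w(f')\ge w(f)$ and $\bar{f'}=\Nm(g)^j$. We can apply \eqref{eq:izumi} to $f'$ with some $q\le p\,(j\deg\Nm(g)+1)$. Hence $\chi(g^j)$ grows at most linearly in $j$.
\end{proof}

It remains to make $\hchi$ multiplicative without losing \eqref{eq:compatible}.

\begin{lem}\label{lem:localize}
Let $\mu$ be admissible and let $h\in R$ satisfy $\mu(h)<\infty$. Then
\[
\mu_h(g)=\lim_{j\to\infty}\big(\mu(h^jg)-j\mu(h)\big)
\]
is admissible, $\mu_h\ge\mu$, and $\mu_h(hg)=\mu(h)+\mu_h(g)$ for all $g\in R$.
\end{lem}

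\begin{proof}
The sequence is nondecreasing, so the limit exists and is at least $\mu(g)$. The last equality and the conditions \eqref{eq:seminorm} follow by passing to the limit in the corresponding relations for $\mu$. Applying \eqref{eq:compatible} to $h^{qj}g$ gives
\[
a+\tfrac1r\,\mu\big(h^{rj}\Phi_e(g)\big)\ge\tfrac1q\,\mu(h^{qj}g).
\]
Subtract $j\mu(h)$ from both sides and let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dominate} in characteristic $p$]
Choose $0\ne g_0\in R$ such that $R[1/g_0]$ is \'etale over $k[t]$ and $N(\eta_0)$ is a unit in $R[1/g_0]$. By Lemma \ref{lem:admissible}, the number $c_0=\hchi(g_0)$ is finite. Let $\cS$ be the set of admissible functions $\mu\ge\hchi$ such that
\[
\mu(g_0g)=c_0+\mu(g)\qquad\text{for all }g\in R.
\]
It contains $\hchi_{g_0}$ by Lemma \ref{lem:localize}. It is closed under suprema of chains and under the operations $\mu\mapsto\mu_h$. By Zorn's lemma it has a maximal element $\mu$. Maximality gives $\mu_h=\mu$ whenever $\mu(h)<\infty$. Therefore $\mu(hg)=\mu(h)+\mu(g)$ for all $g,h\in R$, the case $\mu(h)=\infty$ being clear from \eqref{eq:seminorm}.

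The set $\fp=\{g\mid\mu(g)=\infty\}$ is thus a prime ideal, and $g_0\notin\fp$. We claim that $\fp=0$. Suppose that $0\ne g\in\fp$, and choose $q$ so large that $g\notin\fp^qR_\fp$. Since $R_\fp$ is a localization of an \'etale $k[t]$-algebra, we can write
\[
g=\sum_{0\le\gamma_i<q}u_\gamma^q\,t^\gamma,\qquad u_\gamma\in R_\fp.
\]
Some $u_\gamma$ is a unit. For this $\gamma$ and $\alpha_i=q-1-\gamma_i$, we get $\Phi_e(t^\alpha g)=u_\gamma^rN(\eta_0)\notin\fp$. As $t^\alpha g\in\fp$, this contradicts \eqref{eq:compatible}.

Hence $\mu$ extends to a valuation $v_1\in\Val_U$, and $v_1\ge\hchi\ge\chi$ on $R$. Condition \eqref{eq:compatible} reads
\[
a+v_1(C^e(g\eta_0))\ge\tfrac1q\,v_1(g).
\]
This inequality is unchanged when $g$ is multiplied by a $q$-th power, so it holds for all $g\in K_1$. By Lemma \ref{lem:iterate},
\[
(q-1)A(v_1)\le qa+v_1(\eta_0).
\]
Dividing by $q$ and letting $e\to\infty$ gives $A(v_1)\le a$.
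\end{proof}

\section{Product formulas}\label{sec:formulas}

We first note a consequence of Theorem \ref{thm:split}(3) for infinite dimensional spaces of sections. Let $M=H^0(X_1,mL_1)\otimes H^0(X_2,mL_2)$. This space is the directed union of the subspaces $V_1\otimes V_2$, so
\begin{equation}\label{eq:codim}
\dim M/\cF_w^\lambda M\ge\dim M/\cF^\lambda_{v_1\oplus v_2}M.
\end{equation}

\begin{lem}\label{lem:klt}
A product of two klt pairs is klt.
\end{lem}

\begin{proof}
We may assume that the factors are affine. Let $w$ be a valuation on the product with $A(w)\le0$, and apply Theorem \ref{thm:split} with trivial line bundles. By (1), both $v_1$ and $v_2$ are trivial. By (3), $w$ then vanishes on every nonzero regular function, so it is trivial.
\end{proof}

\begin{thm}\label{thm:local}
Let $x_i\in(X_i,\Delta_i)$ $(i=1,2)$ be klt singularities and let $x\in(X,\Delta)$ be their product. Then $(X,\Delta)$ is klt and
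\[
\Theta(x,X,\Delta)=\Theta(x_1,X_1,\Delta_1)\cdot\Theta(x_2,X_2,\Delta_2).
\]
\end{thm}

\begin{proof}
The first assertion is Lemma \ref{lem:klt}. We may assume that the $X_i$ are affine. Let $n_i=\dim X_i$ and $n=n_1+n_2$.

Suppose that $v_i$ is centered at $x_i$. The number of jumping numbers of $v_i$ on $\cO(X_i)$ that are less than $\lambda$, counted with multiplicity, is $\vol(v_i)\lambda^{n_i}/n_i!+o(\lambda^{n_i})$. The jumping numbers of $v_1\oplus v_2$ are the pairwise sums of those of $v_1$ and $v_2$. Since
\[
\int_0^\lambda\frac{(\lambda-s)^{n_1}}{n_1!}\cdot\frac{s^{n_2-1}}{(n_2-1)!}\,ds=\frac{\lambda^n}{n!},
\]
we obtain
\begin{equation}\label{eq:vol}
\vol(v_1\oplus v_2)=\vol(v_1)\vol(v_2).
\end{equation}
If the $v_i$ have finite log discrepancy, rescale them so that $A(v_i)=n_i$. Lemma \ref{lem:sum} gives $A(v_1\oplus v_2)\le n$, hence $\Theta(x,X,\Delta)\le\vol(v_1)\vol(v_2)$. Taking the infimum over $v_1$ and $v_2$ proves the inequality $\le$.

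Conversely, let $w$ be centered at $x$ with $A(w)<\infty$. Let $v_1,v_2$ be given by Theorem \ref{thm:split} for the trivial line bundles. Then $v_i$ is centered at $x_i$. By \eqref{eq:codim} and \eqref{eq:vol} we have $\vol(w)\ge\vol(v_1)\vol(v_2)$. The inequality of arithmetic and geometric means gives
\[
\Big(\frac{A(w)}n\Big)^n\ge\Big(\frac{A(v_1)+A(v_2)}{n}\Big)^n\ge\Big(\frac{A(v_1)}{n_1}\Big)^{n_1}\Big(\frac{A(v_2)}{n_2}\Big)^{n_2}.
\]
Multiplying the two estimates proves the inequality $\ge$.
\end{proof}

\begin{thm}\label{thm:delta}
Let $(X_i,\Delta_i)$ be projective klt pairs and let $L_i$ be a big $\bQ$-Cartier $\bQ$-divisor on $X_i$ $(i=1,2)$. Let $(X,\Delta)$ be the product and $L=L_1\boxtimes L_2$. If each $mL_i$ is Cartier and has a nonzero section, then
\[
\delta_m(X,\Delta;L)=\min_{i=1,2}\delta_m(X_i,\Delta_i;L_i).
\]
The same formula holds for $\delta$. In particular, a product of two log Fano pairs is K-semistable $($resp.\ uniformly K-stable$)$ exactly when both factors are.
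\end{thm}

\begin{proof}
By the K\"unneth formula and the description of adapted bases, we have $S_m(v_1\oplus v_2)=S_m(v_1)+S_m(v_2)$. Taking one of the $v_i$ to be trivial and using Lemma \ref{lem:sum} gives the inequality $\le$.

Now let $c\ge0$ be a real number with $c\le\delta_m(X_i,\Delta_i;L_i)$ for both $i$, and let $w\in\Val_X$ have finite log discrepancy. Theorem \ref{thm:split}, applied to the line bundles $mL_i$, gives $v_1$ and $v_2$ such that
\[
A(w)\ge A(v_1)+A(v_2)\ge c\cdot S_m(v_1\oplus v_2)\ge c\cdot S_m(w).
\]
This proves the formula for $\delta_m$. The formula for $\delta$ follows, because a lower limit commutes with the minimum of two terms.
\end{proof}

\begin{rem}\label{rem:divisorial}
Consider a product of finitely many klt pairs, each satisfying the hypothesis of Lemma \ref{lem:compare}. Let $\Theta^{\rm div}$ and $\delta_m^{\rm div}$ be the invariants defined by divisorial valuations only. On the product we trivially have $\Theta^{\rm div}\ge\Theta$ and $\delta_m^{\rm div}\ge\delta_m$. On the factors, equality holds by Lemma \ref{lem:compare}. Moreover, a sum of rational multiples of divisorial valuations on the factors is divisorial, so the upper bounds in the two proofs above also hold for $\Theta^{\rm div}$ and $\delta_m^{\rm div}$. Thus both product formulas hold for the divisorial invariants. For example, in any characteristic, a product of any number of K-semistable log Fano pairs of dimension at most three is K-semistable in the divisorial sense.
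\end{rem}

For the rest of the paper we take $k=\bC$.

\begin{thm}\label{thm:weighted}
Let $\pi_i\colon(X_i,\Delta_i)\to Z_i\ni o_i$ $(i=1,2)$ be log Fano fibration germs. Then $\mathbb W(\pi_1\times\pi_2)=\mathbb W(\pi_1)\cdot\mathbb W(\pi_2)$.
\end{thm}

\begin{proof}
The second expression for $P_m$ in Section \ref{sec:fibration} shows that $P_m(v_1\oplus v_2)=P_m(v_1)P_m(v_2)$. Together with Lemma \ref{lem:sum}, this gives the inequality $\le$.

Conversely, let $w$ be a valuation of finite log discrepancy centered over $(o_1,o_2)$. Apply Theorem \ref{thm:split} to a common Cartier multiple of the divisors $-(K_{X_i}+\Delta_i)$. The resulting $v_i$ are centered over $o_i$. By \eqref{eq:codim} and the first expression for $P_m$, we have $P_m(w)\ge P_m(v_1)P_m(v_2)$ for all sufficiently divisible $m$. Since $e^{A(w)}\ge e^{A(v_1)}e^{A(v_2)}$, the inequality $\ge$ follows.
\end{proof}

We close with two consequences of Theorem \ref{thm:local}. Recall that the \emph{stable degeneration} of a klt singularity is the spectrum of the graded ring of its minimizing valuation, with the induced boundary.

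\begin{cor}\label{cor:minimizer}
Let $v_i$ be the minimizing valuation of the klt singularity $x_i\in(X_i,\Delta_i)$, scaled so that $A(v_i)=\dim X_i$. Then $v_1\oplus v_2$ is the unique minimizer on the product up to scaling, and the stable degeneration of the product is the product of the stable degenerations.
\end{cor}

\begin{proof}
By Lemma \ref{lem:sum}, \eqref{eq:vol} and Theorem \ref{thm:local}, the valuation $v_1\oplus v_2$ is a minimizer. It is unique up to scaling by \cite{XZ21}. Its graded ring is $\Gr_{v_1}\cO_{X_1,x_1}\otimes\Gr_{v_2}\cO_{X_2,x_2}$. The initial ideal of an ideal pulled back from a factor is the pullback of its initial ideal, so the boundaries also agree.
\end{proof}

The second consequence extends the adjunction inequality of \cite{LZ21} to families over a singular base. It is sharp, as products show.

\begin{cor}\label{cor:family}
Let $(Y,\Gamma)$ be a klt pair and let $f\colon X\to Y$ be a flat morphism of varieties with normal fibers, where $\dim X>\dim Y>0$. Let $\Delta$ be an effective $\bQ$-divisor on $X$ whose support contains no component of a fiber and such that $K_{X/Y}+\Delta$ is $\bQ$-Cartier. Let $x\in X$ be a closed point and $y=f(x)$, and assume that the fiber $(F,\Delta_F)$ over $y$ is klt at $x$. Then $(X,\Delta+f^*\Gamma)$ is klt at $x$ and
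\[
\Theta(x,X,\Delta+f^*\Gamma)\ge\Theta(x,F,\Delta_F)\cdot\Theta(y,Y,\Gamma).
\]
\end{cor}

\begin{proof}
We may assume that $Y$ is affine. By the stable degeneration theorem \cite{LX18,XZ25}, there is a $\bQ$-Gorenstein family $(\cY,\Gamma_\cY)\to\bA^1$, with a section, that degenerates $y\in(Y,\Gamma)$ to a klt singularity $y_0\in(Y_0,\Gamma_0)$ of the same volume. It is the spectrum of the extended Rees algebra of a divisor over $y$. So it comes with a morphism $\cY\to Y$ that maps $Y_0$ and the section to $y$.

Let $\cX=X\times_Y\cY$, with the boundary pulled back from $\Delta$ and $\Gamma_\cY$ and with the section determined by $x$. This is a $\bQ$-Gorenstein family over $\bA^1$. Its nonzero fibers are $x\in(X,\Delta+f^*\Gamma)$, and its central fiber is $(x,y_0)\in(F\times Y_0,\Delta_F\boxtimes\Gamma_0)$. The central fiber is klt near the section, hence so are the others by inversion of adjunction. Local volumes are lower semicontinuous in such families \cite{BL21}, so the result follows from Theorem \ref{thm:local}.
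\end{proof}

\end{document}
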